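\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\Ms}{\mathbf M}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{A sharp Cheeger inequality for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact Riemannian manifold. Let $\mu^{(p)}$ be the first eigenvalue of the Hodge Laplacian on exact $p$-forms, and let $h_p$ be the best constant in the linear isoperimetric inequality for $(p-1)$-dimensional boundaries. If the Weitzenb\"ock curvature in degree $p$ is at least $K$ and $\partial M$ is empty or $p$-convex, we prove that
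$h_p\le\sqrt{\mu^{(p)}}+\sqrt{\mu^{(p)}-K}$.
For $K=0$, and in particular in a class of non-convex Euclidean domains, this is Cheeger's inequality $\mu^{(p)}\ge h_p^2/4$ in every degree and dimension. The constant $1/4$ and the dependence on $K$ are optimal. The estimate follows from the existence of a mass-minimizing current with a small Dirichlet quotient, a statement that also contains the Payne--Weinberger inequality and extends to arbitrary smooth boundaries. We also give conditions under which a reverse inequality of Buser type holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented Riemannian manifold of dimension $n\ge2$, smooth up to its possibly empty boundary. A basic example is the closure of a smooth bounded domain $D\subset\R^n$. For $1\le p\le n$ we consider the eigenvalue problem for $p$-forms
\begin{equation}\label{EP}
\left\{\begin{array}{ll}
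d\delta\omega=\mu\,\omega&\mbox{in } M,\\[2pt]
\iota_\n\omega=0&\mbox{on }\partial M,
\end{array}\right.
\end{equation}
where $\delta$ is the codifferential and $\iota_\n$ is contraction with the outer unit normal. Its smallest positive eigenvalue $\mu^{(p)}(M)$ is the first eigenvalue of the Hodge Laplacian on exact $p$-forms with absolute boundary conditions. It is the optimal constant in a Poincar\'e inequality:
\[
\mu^{(p)}(M)=\min\left\{\frac{\int_M|d\alpha|^2}{\int_M|\alpha|^2}:\ \alpha\ne0\text{ an $H^1$ $(p-1)$-form orthogonal to all closed forms}\right\}.
\]
For $p=1$ this is the first nontrivial Neumann eigenvalue $\mu_1(M)$. For $p=n$ it is the first Dirichlet eigenvalue, or $\mu_1(M)$ again if $M$ is closed. For $p=2$ and $D\subset\R^3$ it is the first positive Maxwell eigenvalue.

For functions there are two classical lower bounds. Payne and Weinberger \cite{PW} proved that $\mu_1(D)\ge\pi^2/\diam(D)^2$ for convex $D$, by cutting $D$ into nearly one-dimensional pieces. Dumbbells show that convexity cannot simply be dropped. Brandolini, Chiacchio, Dryden and Langford \cite{BCDL} recovered a bound of this type, with a correction factor, in a class of symmetric non-convex strips. Cheeger \cite{Ch} proved that $\mu_1\ge h^2/4$, where $h$ is the isoperimetric constant, by applying the coarea formula to an eigenfunction.

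When $1<p<n$, a form has no level sets, and neither argument is available. Cheeger asked for a version of his inequality for forms, and the question appears as Problem 79 in Yau's list \cite{Y}. The closest results that we know concern coexact one-forms on closed manifolds, which is the case $p=2$. Lipnowski and Stern \cite{LS} related the eigenvalue to the areas of surfaces spanning loops in hyperbolic manifolds, with constants that depend on the volume. Boulanger and Courtois \cite{BC} proved that
\begin{equation}\label{BCineq}
\mu^{(2)}(M)\ge\min\{1,Ch^1\}^2,
\end{equation}
where $h^1$ is the infimum of length over filling area among null-homologous loops. Their constant $C$ depends on the diameter and on two-sided sectional curvature bounds (on the diameter and a lower Ricci bound if $n=3$). Rudd \cite{R} has recently refined both results. For Euclidean domains, lower bounds of a different kind are known for convex sets \cite{GS,Sa}, for $p$-convex sets \cite{JLY} and for convex sets with holes \cite{CN}.

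We prove an inequality that holds in every degree and involves neither the diameter, nor the volume, nor the dimension. By a $p$-current we mean a linear functional $S$ on the $p$-forms that are smooth up to $\partial M$. Its boundary and its mass are
\[
\partial S(\theta)=S(d\theta),\qquad \Ms(S)=\sup\{S(\beta):\ |\beta|\le1\text{ on }M\},
\]
where $|\cdot|$ is the usual Euclidean norm on forms. The mass of an oriented submanifold is its volume. Put $\Fill(Z)=\inf\{\Ms(S):\partial S=Z\}$ and
\[
h_p(M)=\inf\left\{\frac{\Ms(\partial S)}{\Fill(\partial S)}:\ S\text{ a $p$-current of finite mass},\ \partial S\ne0\right\}.
\]
Then $h_1=2/\diam(M)$, with the intrinsic diameter, and $h_n$ is Cheeger's constant.

We denote by $\W_p$ the curvature term in the Weitzenb\"ock formula $d\delta+\delta d=\nabla^*\nabla+\W_p$ on $p$-forms. It vanishes on flat manifolds, $\W_1=\Ric$, and $\W_0=\W_n=0$ always. Let $k_1\le\dots\le k_{n-1}$ be the principal curvatures of $\partial M$, positive for a Euclidean ball. The boundary is \emph{$p$-convex} if $k_1+\dots+k_p\ge0$; for $p=n$ no condition is imposed. Thus $1$-convexity is convexity and $(n-1)$-convexity is mean convexity. The main theorem reads as follows.

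\begin{theorem}\label{main}
Suppose that $\W_p\ge K$ for some $K\in\R$ and that $\partial M$ is empty or $p$-convex. Then
\begin{equation}\label{cheeger}
h_p(M)\le\sqrt{\mu^{(p)}(M)}+\sqrt{\mu^{(p)}(M)-K}.
\end{equation}
In particular, if $K=0$, as is the case for every smooth bounded $p$-convex domain in $\R^n$, then
\begin{equation}\label{quarter}
\mu^{(p)}(M)\ge\frac{h_p(M)^2}{4}.
\end{equation}
\end{theorem}

For $p=n$ the hypotheses always hold with $K=0$, and \eqref{quarter} is Cheeger's theorem. The constant $1/4$ is also optimal for each fixed $p\ge2$ and $n\ge2p$ (Example \ref{exprod}). For $K<0$, inequality \eqref{cheeger} gives
\begin{equation}\label{neg}
2\sqrt{\mu^{(p)}}\ge h_p-\frac{|K|}{h_p}.
\end{equation}
Unlike \eqref{BCineq}, this says nothing when $h_p^2\le|K|$. Such a threshold is unavoidable in a bound free of the diameter: on large hyperbolic balls $\mu^{(p)}$ can tend to zero while $h_p^2\ge(1-1/p)|K|$. These balls also show that, as the dimension grows, \eqref{cheeger} is asymptotically an equality for every value of $\mu^{(p)}/|K|$ (Example \ref{exhyp}).

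Theorem \ref{main} follows from a stronger statement, which needs no convexity. Suppose that a positive function $\varphi\in C^{1,1}(M)$ and a number $K$ satisfy
\begin{equation}\label{H}
\W_p-\frac{\Delta\varphi}{\varphi}\ge K\quad\text{a.e. in }M,\qquad
k_1+\dots+k_p+\frac{1}{\varphi}\frac{\partial\varphi}{\partial\n}\ge0\quad\text{on }\partial M,
\end{equation}
where $\Delta=\operatorname{div}\nabla$ and the second condition is omitted if $p=n$. Every $M$ carries such a pair, and Theorem \ref{main} corresponds to $\varphi\equiv1$. A current $S$ of finite mass is a vector-valued measure. We write $|S|$ for its total variation and $\Ms_\varphi(S)=\int\varphi\,d|S|$.

\begin{theorem}\label{loc}
Assume \eqref{H}, and let $\Gamma=\sqrt{\mu^{(p)}(M)}+\sqrt{\mu^{(p)}(M)-K}$. There is a nonzero $p$-current $S$ of finite mass with the following properties.
\begin{enumerate}
\item $S$ minimizes $\Ms_\varphi$ among all currents with boundary $\partial S$.
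\item $\partial S$ has a density $v$ with respect to $|S|$, and
\begin{equation}\label{fisher}
\int_M|v|^2\varphi\,d|S|\le\Gamma^2\int_M\varphi\,d|S|.
\end{equation}
\end{enumerate}
Consequently $B\,h_p(M)\le\Gamma$, where $B=\min\varphi/\max\varphi$.
\end{theorem}

To interpret this, take $\varphi\equiv1$ and $K=0$. Suppose that $S$ is a submanifold $\Sigma$ with multiplicity $u^2$, where $u=0$ on $\partial\Sigma$. Then \eqref{fisher} becomes $\int_\Sigma|\nabla u|^2\le\mu^{(p)}\int_\Sigma u^2$. So the theorem produces a generalized area-minimizing $p$-surface whose first Dirichlet eigenvalue is at most $\mu^{(p)}(M)$. For $p=1$ the surfaces are segments, and one recovers the Payne--Weinberger inequality with its sharp constant (Remark \ref{PWrem}).

The idea of the proof is to replace the eigenform by a current of least mass with the same boundary. For $p=1$ this is the Monge--Kantorovich problem, whose connection with the Payne--Weinberger method was developed by Klartag \cite{Kl}. Our approximation by nonlinear elliptic problems is modeled on the work of Evans and Gangbo \cite{EG} and of De Pascale, Evans and Pratelli \cite{DEP} on transport densities. For $p>1$ a minimizer need not split into leaves, and the proof uses no such decomposition.

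Theorems \ref{main} and \ref{loc} are proved in \S2. In \S3 we give conditions for a reverse inequality, followed by examples. In \S4 we pass from currents to ordinary chains and treat one-forms and dimension three. The appendix collects the facts from Hodge theory and the two elementary lemmas that we use.

\section{Proof of the main result}

Throughout this section we assume \eqref{H} and write $\mu=\mu^{(p)}(M)$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm. Let $H^1_\n$ be the space of $H^1$ forms $\beta$ with $\iota_\n\beta=0$ on $\partial M$, and let
\[
Q(\alpha,\beta)=(d\alpha,d\beta)+(\delta\alpha,\delta\beta).
\]
The space $\E$ of exact $L^2$ $p$-forms has an orthonormal basis $\omega_1,\omega_2,\dots$ of eigenforms of \eqref{EP}, where $\omega=\omega_1$ has eigenvalue $\mu$. The primitive operator $G$ and the boundary operator $\A_p$ are described in the appendix.

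We first put a weight in the Reilly formula \eqref{reilly}. Let $U,V\in H^1_\n$ be $p$-forms. Since
\[
\langle\nabla(\varphi U),\nabla(\varphi V)\rangle=\varphi^2\langle\nabla U,\nabla V\rangle+\big\langle\nabla\varphi,\nabla(\varphi\langle U,V\rangle)\big\rangle,
\]
an integration by parts gives
\begin{equation}\label{wreilly}
\begin{split}
Q(\varphi U,\varphi V)={}&\int_M\varphi^2\langle\nabla U,\nabla V\rangle+\int_M\varphi^2\Big\langle\Big(\W_p-\frac{\Delta\varphi}{\varphi}\Big)U,V\Big\rangle\\
&+\int_{\partial M}\varphi^2\Big\langle\Big(\A_p+\frac1\varphi\frac{\partial\varphi}{\partial\n}\Big)U,V\Big\rangle .
\end{split}
\end{equation}
Hence, by \eqref{H}, whenever $U$ is pointwise a nonnegative multiple of $V$,
\begin{equation}\label{basic}
Q(\varphi U,\varphi V)\ge\int_M\varphi^2\langle\nabla U,\nabla V\rangle+K(\varphi U,\varphi V).
\end{equation}
The choice $U=V=\omega/\varphi$ shows that $\mu\ge K$, so $\Gamma$ is well defined.

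The first lemma replaces $\omega$ by a form $w\xi$ with the same codifferential, where $\xi$ is exact and $w$ is a nondecreasing function of $|\xi|/\varphi$.

\begin{lemma}\label{exist}
Let $\rho:[0,\infty)\to(0,\infty)$ be smooth, nondecreasing, and constant on $[1,\infty)$. There is $\xi\in\E\cap H^1_\n$ such that, with $w=\rho(|\xi|^2/\varphi^2)$,
\begin{equation}\label{EL}
(w\xi,\zeta)=(\omega,\zeta)\qquad\text{for all }\zeta\in\E.
\end{equation}
\end{lemma}

\begin{proof}
Let $\E_N$ be the span of $\omega_1,\dots,\omega_N$, and let $\Phi(t)=\int_0^t\rho$. The functional
\[
\xi\longmapsto\frac12\int_M\varphi^2\,\Phi(|\xi|^2/\varphi^2)-(\omega,\xi)
\]
is coercive on $\E_N$, so it has a minimizer $\xi_N$. With $\eta_N=\xi_N/\varphi$ and $w_N=\rho(|\eta_N|^2)$ we have
\begin{equation}\label{ELN}
(w_N\xi_N,\zeta)=(\omega,\zeta)\qquad\text{for all }\zeta\in\E_N.
\end{equation}
The choice $\zeta=\xi_N$ gives $\|\xi_N\|\le1/\rho(0)$.

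Next take $\zeta=d\delta\xi_N$, which lies in $\E_N$. Since $d\xi_N=0$ and $w_N\xi_N\in H^1_\n$, we obtain $Q(w_N\xi_N,\xi_N)=\mu(\omega,\xi_N)$. Moreover,
\[
\langle\nabla(w_N\eta_N),\nabla\eta_N\rangle=w_N|\nabla\eta_N|^2+\tfrac12\rho'(|\eta_N|^2)\,\big|\nabla|\eta_N|^2\big|^2\ge\rho(0)|\nabla\eta_N|^2 .
\]
Therefore \eqref{basic} and \eqref{ELN} yield
\[
\rho(0)\int_M\varphi^2|\nabla\eta_N|^2\le(\mu-K)(\omega,\xi_N)\le\frac{\mu-K}{\rho(0)}.
\]
Thus $\xi_N$ is bounded in $H^1$. A subsequence converges weakly in $H^1$, strongly in $L^2$ and almost everywhere to some $\xi\in\E\cap H^1_\n$. Since $\rho$ is bounded and continuous, $w_N\xi_N\to w\xi$ in $L^2$, and \eqref{EL} follows from \eqref{ELN}.
\end{proof}

The second lemma takes the place of the identity $\nabla(u^2)=2u\nabla u$ in Cheeger's proof.

\begin{lemma}\label{key}
Let $\xi$ and $w$ be as in Lemma \ref{exist}, and put $T=w\xi$. Then $\|T\|\ge1$, the form $w^2\xi$ belongs to $H^1_\n$, and every $L^2$ $(p-1)$-form $\theta$ satisfies
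\begin{equation}\label{keyineq}
\big|(\delta(w^2\xi),\theta)\big|\le\Gamma\,\|T\|\,\|w\theta\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\xi/\varphi$. The function $w$ lies in $H^1\cap L^\infty$, and $\nabla w=\rho'(|\eta|^2)\nabla|\eta|^2$ vanishes where $|\eta|\ge1$. Hence $|\nabla w|\,|\xi|\in L^2$, and both $w\xi$ and $w^2\xi$ lie in $H^1_\n$.

Taking $\zeta=\omega$ in \eqref{EL} gives $(T,\omega)=1$, so $\|T\|\ge1$. Taking $\zeta=d\theta$, with $\theta$ smooth, gives $\delta T=\delta\omega$. Therefore
\begin{equation}\label{dT}
\|\delta T\|^2=\mu\le\mu\|T\|^2.
\end{equation}

Because $\rho'\ge0$,
\[
|\nabla(w\eta)|^2=|\nabla w|^2|\eta|^2+w\big\langle\nabla w,\nabla|\eta|^2\big\rangle+w^2|\nabla\eta|^2\ge|\nabla w|^2|\eta|^2 .
\]
Because $\xi$ is closed, $dT=dw\wedge\xi$. So \eqref{basic}, with $U=V=w\eta$, gives
\[
\|dw\wedge\xi\|^2+\|\delta T\|^2\ge\int_M|\nabla w|^2|\xi|^2+K\|T\|^2 .
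\]
The pointwise identity $|\nabla w|^2|\xi|^2=|dw\wedge\xi|^2+|\iota_{\nabla w}\xi|^2$ lets us cancel the first term. Together with \eqref{dT}, this yields
\begin{equation}\label{a}
\|\iota_{\nabla w}\xi\|^2\le(\mu-K)\|T\|^2 .
\end{equation}
Finally,
\[
\delta(w^2\xi)=w\,\delta T-\iota_{\nabla w}T=w\,(\delta T-\iota_{\nabla w}\xi),
\]
and \eqref{keyineq} follows from \eqref{dT}, \eqref{a} and the Cauchy--Schwarz inequality.
\end{proof}

We now let $\rho$ become steep at $1$. In the limit this forces $|\xi|\le\varphi$, with equality where the weight lives, so that $\xi$ becomes a calibration.

\begin{proof}[Proof of Theorem \ref{loc}]
For $j\ge2$ choose $\rho_j$ as in Lemma \ref{exist}, equal to $1/j$ on $[0,1-1/j]$ and to $j$ on $[1,\infty)$. Let $\xi_j$, $w_j$ and $T_j=w_j\xi_j$ be the corresponding objects, and let $t_j=\|T_j\|\ge1$. Define measures and currents by
\[
dm_j=t_j^{-2}\varphi^2w_j^2\,d\mathrm{vol},\qquad S_j(\beta)=t_j^{-2}(w_j^2\xi_j,\beta).
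\]
The boundary $\partial S_j$ is represented by the $L^2$ form $t_j^{-2}\delta(w_j^2\xi_j)$. Hence $S_j$ and $\partial S_j$ act on $L^2$ forms, and $S_j(d\theta)=\partial S_j(\theta)$ for all $\theta\in H^1$. By the Cauchy--Schwarz inequality and Lemma \ref{key},
\begin{equation}\label{bounds}
S_j(\xi_j)=1,\qquad |S_j(\beta)|\le\|\beta/\varphi\|_{L^2(m_j)},\qquad |\partial S_j(\theta)|\le\Gamma\|\theta/\varphi\|_{L^2(m_j)}.
\end{equation}

\emph{Step 1: the limit current.} At each point either $w_j=1/j$ or $|\xi_j|^2\ge(1-1/j)\varphi^2$. Thus
\[
m_j(M)\le j^{-2}\|\varphi\|^2+(1-1/j)^{-1}.
\]
By \eqref{bounds}, the masses of $S_j$ and $\partial S_j$ are bounded. Along a subsequence, $m_j\to m$, $S_j\to S$ and $\partial S_j\to\partial S$ weakly as measures on the compact space $M$, and $m(M)\le1$. The two inequalities in \eqref{bounds} pass to the limit for continuous $\beta$ and $\theta$. By the Riesz representation theorem in $L^2(m)$, there are forms $\sigma$ and $v$ such that
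\begin{equation}\label{rep}
\begin{aligned}
S(\beta)&=\int\langle\sigma,\beta\rangle\frac{dm}{\varphi},&\qquad\int|\sigma|^2dm&\le1,\\
\partial S(\theta)&=\int\langle v,\theta\rangle\frac{dm}{\varphi},&\int|v|^2dm&\le\Gamma^2 .
\end{aligned}
\end{equation}

\emph{Step 2: the calibration.} Let $E_j=\{|\xi_j|>\varphi\}$, and write $\xi_j=\xi_j'+\xi_j''$ with $\xi_j''=\one_{E_j}\xi_j$. Since $w_j=j$ on $E_j$, equation \eqref{EL} gives
\[
j\|\xi_j''\|^2\le(w_j\xi_j,\xi_j)=(\omega,\xi_j)\le\|\varphi\|+\|\xi_j''\| .
\]
Hence $\|\xi_j''\|\to0$, and so $\vol(E_j)\to0$. Along a further subsequence, $\xi_j'$ converges weakly$^*$ in $L^\infty$ to a form $\xi$ with $|\xi|\le\varphi$. This form is also the weak $L^2$ limit of $\xi_j$, so it belongs to $\E$. Put $\theta_*=G\xi$, so that $d\theta_*=\xi$. We claim that
\begin{equation}\label{cal}
\partial S(\theta_*)=1 .
\end{equation}

Since $\xi_j=dG\xi_j$, the first relation in \eqref{bounds} reads
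\[
1=\partial S_j(G\xi_j')+\partial S_j(G\xi_j'').
\]
The operator $G$ is compact from $L^q$ to $C^0$ for $q>n$. So $G\xi_j'\to\theta_*$ uniformly, and the first term tends to $\partial S(\theta_*)$. For the second term we use \eqref{bounds}, the bound $w_j\le j$ and the identity $j\xi_j''=\one_{E_j}T_j$:
\[
|\partial S_j(G\xi_j'')|\le\frac{\Gamma}{t_j}\,\|w_jG\xi_j''\|\le\Gamma\,\big\|G(\one_{E_j}T_j/t_j)\big\| .
\]
The forms $\one_{E_j}T_j/t_j$ have norm at most $1$ and vanish outside sets whose volume tends to zero. They therefore tend weakly to zero in $L^2$. As $G$ is compact on $L^2$, the second term tends to zero. This proves \eqref{cal}.

\emph{Step 3: minimality.} By Lemma \ref{smooth} there are smooth forms $\theta_l\to\theta_*$, uniformly, with $|d\theta_l|\le\varphi$. If $S'$ has finite mass and $\partial S'=\partial S$, then
\begin{equation}\label{min}
\Ms_\varphi(S')\ge S'(d\theta_l)=\partial S(\theta_l)\longrightarrow1 .
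\end{equation}
Applying this to $S'=S$ and using \eqref{rep}, we find
\[
1\le\Ms_\varphi(S)=\int|\sigma|\,dm\le\frac12\int(1+|\sigma|^2)\,dm\le1 .
\]
Hence $|\sigma|=1$ $m$-almost everywhere, $m=\varphi|S|$ is a probability measure, and $\Ms_\varphi(S)=1$. Now (1) follows from \eqref{min} and (2) from \eqref{rep}.

Finally, $\Ms(\partial S)=\int|v|\varphi^{-1}dm\le\Gamma/\min\varphi$, while \eqref{min} gives $\Fill(\partial S)\ge1/\max\varphi$. Therefore $B\,h_p(M)\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{loc} with $\varphi\equiv1$.
\end{proof}

\begin{remark}\label{PWrem}
For $p=1$, the $L^2$ bound \eqref{fisher} gives the stronger conclusion
\begin{equation}\label{PWgen}
\sqrt{\mu_1}+\sqrt{\mu_1-K}\ge\frac{2\pi B}{\diam(M)} .
\end{equation}
Indeed, add constants to the functions $\theta_l$ so that $|\theta_l|\le L:=\frac12\diam(M)\max\varphi$. The functions $\langle\sigma,d\theta_l\rangle/\varphi$ are at most $1$ and their $m$-integrals tend to $1$, so they converge to $1$ in $L^1(m)$. Fix $0<c<\pi/(2L)$, and put $F_l=\tan(c\theta_l)$ and $x_l=\|F_l\|_{L^2(m)}$. By \eqref{rep},
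\[
c(1+x_l^2)+o(1)=S(dF_l)=\partial S(F_l)\le\frac{\Gamma x_l}{\min\varphi}\le\frac{\Gamma(1+x_l^2)}{2\min\varphi}.
\]
Letting $l\to\infty$ and $c\to\pi/(2L)$ proves \eqref{PWgen}. For $K=0$ it says that $\mu_1\ge B^2\pi^2/\diam(M)^2$. The case $\varphi\equiv1$ consists of the theorems of Payne--Weinberger \cite{PW} and Zhong--Yang \cite{ZY}. Auxiliary functions were used earlier to bound $\mu_1$ for non-convex boundaries in \cite{Chen,Wa}.
\end{remark}

\section{Sufficient conditions for a reverse inequality}

Buser \cite{Bu} showed that Cheeger's inequality can be reversed under a lower Ricci bound. For forms, a similar statement holds once the hypotheses of Theorem \ref{main} are strengthened to include the degree $p-1$.

\begin{proposition}\label{buser}
Let $\kappa\ge0$. There is a constant $C(n)$ such that
\[
\mu^{(p)}(M)\le C(n)\big(h_p(M)^2+\kappa\big)
\]
in each of the following cases:
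\begin{enumerate}
\item $M$ is closed, and $\Ric$, $\W_{p-1}$ and $\W_p$ are all at least $-\kappa$;
\item $\kappa=0$, and $M$ is the closure of a smooth bounded domain in $\R^n$ that is $(p-1)$-convex (convex if $p=1$).
\end{enumerate}
\end{proposition}

A nonnegative curvature operator makes every $\W_q$ nonnegative \cite{GM}, and $q$-convexity implies $(q+1)$-convexity. So for closed manifolds with nonnegative curvature operator, and for the domains in case (2), the eigenvalue is determined up to a dimensional factor:
\[
\tfrac14h_p^2\le\mu^{(p)}\le C(n)\,h_p^2 .
\]

Let $P_t$ be the heat semigroup of the Hodge Laplacian with absolute boundary conditions. On functions it is the Neumann semigroup. We need a standard estimate of Bernstein type.

\begin{lemma}\label{heat}
Let $\mathcal D$ be $d$ or $\delta$, and let $\beta$ be a bounded form. Suppose that $\W_q\ge-\kappa$ and $\A_q\ge0$ in the degrees $q$ of $\beta$ and of $\mathcal D\beta$. Then, pointwise,
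\[
|P_t\beta|^2+\frac{2t}{n}|\mathcal DP_t\beta|^2\le e^{2\kappa t}P_t\big(|\beta|^2\big).
\]
\end{lemma}

\begin{proof}
By $L^2$ approximation we may assume that $\beta$ is smooth with compact support in the interior. Both $u=P_t\beta$ and $\mathcal Du$ solve the heat equation with absolute boundary conditions, and $|\mathcal Du|^2\le n|\nabla u|^2$. Let $F$ be the left-hand side. The Weitzenb\"ock formula gives $(\partial_t-\Delta)F\le2\kappa F$, and \eqref{normal} gives $\partial F/\partial\n\le0$. The maximum principle completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{buser}]
Write $\mu=\mu^{(p)}(M)$. A smooth exact form $\xi$ has the smooth primitive $G\xi=\int_0^\infty\delta P_t\xi\,dt$. By Lemma \ref{dual},
\begin{equation}\label{goal}
\frac1{h_p}\le\sup_{|\xi|\le1}\int_0^\infty\|\delta P_t\xi\|_\infty\,dt .
\end{equation}

\emph{Case (1).} We use the usual passage from $L^2$ to $L^\infty$ under slow volume growth, as in \cite{St}. Rescale so that $\mu=1$. We may assume that $\kappa\le\kappa_0(n)\le1/100$, with $\kappa_0(n)$ as small as we wish, since otherwise the claim is trivial. Constants $C$ depend only on $n$.

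Let $V(x,r)$ be the volume of the ball of radius $r$ about $x$. The Bishop--Gromov inequality gives $V(x,r)\le Ce^{r/100}V(x,1)$. Combined with the Li--Yau bound \cite[Cor.~3.1]{LY}, it shows that the scalar heat kernel satisfies
\[
H_t(x,y)\le\frac{C}{V(x,1)}\exp\Big(-\frac{r^2}{5t}+\frac r{200}+\frac t{100}\Big),\qquad r=\dist(x,y),\quad t\ge1 .
\]
Fix $x$ and $t\ge2$, and let $U$ be the ball of radius $t$ about $x$. Summing over annuli gives $P_t\one_{M\setminus U}(x)\le Ce^{-t/7}$. Hence, for $|\xi|\le1$, Lemma \ref{heat} yields
\[
|\delta P_t(\one_{M\setminus U}\xi)|^2(x)\le Ce^{-t/10}.
\]
For the other part of $\xi$ write $\delta P_t=P_1\delta P_{t-1}$. Since $\mu=1$, the $L^2$ operator norm of $\delta P_s$ on $p$-forms is at most $e^{-s}$ for $s\ge1$. Lemma \ref{heat} in degree $p-1$ gives
\[
|\delta P_t(\one_U\xi)|^2(x)\le\frac{C}{V(x,1)}\|\delta P_{t-1}(\one_U\xi)\|^2\le Ce^{-2t}\frac{V(x,t)}{V(x,1)}\le Ce^{-t}.
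\]
For $t\le2$, Lemma \ref{heat} gives $\|\delta P_t\xi\|_\infty\le Ct^{-1/2}$. Thus $1/h_p\le C$ by \eqref{goal}.

\emph{Case (2).} Here $\A_q\ge0$ for $q=p-1,p,p+1$. We first check, with test forms taken from \cite{GS}, that $\mu$ is the lowest eigenvalue on \emph{all} $p$-forms. By \eqref{reilly} a harmonic $p$-form has constant coefficients, and it vanishes because $\n$ takes every direction. The coexact spectrum, which is present only if $p<n$, starts at $\mu^{(p+1)}$.

Suppose that $\mu^{(p+1)}<\mu$. Let $\gamma$ be an exact $(p+1)$-eigenform for $\mu^{(p+1)}$, and let $\gamma_i=\iota_{e_i}\gamma\in H^1_\n$, where $e_1,\dots,e_n$ is the standard basis. Then
\[
\sum_iQ(\gamma_i,\gamma_i)=(p+1)\|\nabla\gamma\|^2+p\int_{\partial M}\langle\A_{p+1}\gamma,\gamma\rangle\le(p+1)Q(\gamma,\gamma)=\mu^{(p+1)}\sum_i\|\gamma_i\|^2 .
\]
So every $\gamma_i$ lies in the lowest eigenspace, which consists of coexact forms. Then $\iota_{e_i}\delta\gamma=-\delta\gamma_i=0$ for all $i$, so $\delta\gamma=0$. This is a contradiction.

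Next we adapt Ledoux's proof \cite{Le} of Buser's inequality. If $\beta\in H^1_\n$ is a Lipschitz $p$-form, Lemma \ref{heat} gives
\[
(1-e^{-\mu s})\|\beta\|^2\le(\beta,\beta-P_s\beta)=\int_0^sQ(\beta,P_t\beta)\,dt\le2n\sqrt{2s}\,\|\beta\|_\infty\|\nabla\beta\|_1 .
\]
With $s=1/\mu$ we obtain
\begin{equation}\label{led}
\sqrt\mu\,\|\beta\|^2\le5n\|\beta\|_\infty\|\nabla\beta\|_1 .
\end{equation}

Let $u\in H^1_\n$ be a smooth $p$-form, and put $f=|u|$ and $\eta=u/f$. Integrals involving $\eta$ are taken over $\{f>0\}$. For $i\in\mathbb Z$ let $f_i=\min\{(f-2^i)_+,2^i\}$. Applying \eqref{led} to $f_i\eta$ gives
\[
\sqrt\mu\,2^i\vol\{f\ge2^{i+1}\}\le5n\int\big(|\nabla f_i|+f_i|\nabla\eta|\big).
\]
We have $\sum f_i=f$, $\sum|\nabla f_i|=|\nabla f|$ almost everywhere, and $\sum2^i\one_{\{f\ge2^{i+1}\}}\ge f/2$. Also,
\[
|\nabla f|\le|df\wedge\eta|+|\iota_{\nabla f}\eta|\le|du|+|\delta u|+2\sqrt n\,f|\nabla\eta| .
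\]
Summing over $i$ therefore yields
\begin{equation}\label{L1}
\sqrt\mu\,\|u\|_1\le10n\Big(\|du\|_1+\|\delta u\|_1+3\sqrt n\int f|\nabla\eta|\Big).
\end{equation}

Now let $u=P_tu_0$, where $u_0$ is smooth, compactly supported in the interior, and $\|u_0\|_1=1$. By Lemma \ref{heat} and duality, $\|u\|_1$ is nonincreasing in $t$, and $\|du\|_1$ and $\|\delta u\|_1$ are at most $\sqrt{n/(2t)}$. The function $g=(\varepsilon^2+f^2)^{1/2}$ satisfies $\partial g/\partial\n\le0$ and
\[
(\partial_t-\Delta)g=-\frac{|\nabla u|^2-|\nabla g|^2}{g}\le-\one_{\{f>0\}}\frac{f^2|\nabla\eta|^2}{g}.
\]
Integrating and letting $\varepsilon\to0$, we get $\int_0^\infty\!\int f|\nabla\eta|^2\,dt\le1$. So for each $\tau>0$ there is $t\in[\tau,2\tau]$ at which $\int f|\nabla\eta|\le\tau^{-1/2}$. Then \eqref{L1} gives
\[
\|P_{2\tau}u_0\|_1\le45\,n^{3/2}(\mu\tau)^{-1/2}.
\]
Choose $\tau$ so that the right-hand side equals $1/2$. By duality, $P_{2\tau}$ has norm at most $1/2$ on bounded $p$-forms. Now \eqref{goal} and Lemma \ref{heat} give
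\[
\frac1{h_p}\le\sum_{i\ge0}2^{-i}\int_0^{2\tau}\sqrt{\frac n{2t}}\,dt=4\sqrt{n\tau}=\frac{360\,n^2}{\sqrt\mu}.\qedhere
\]
\end{proof}

The first two examples below establish the optimality statements of the introduction. The third gives an explicit weight for an arbitrary smooth domain.

\begin{example}[Hyperbolic balls]\label{exhyp}
Let $M_R$ be the ball of radius $R$ in hyperbolic $n$-space, and let $(n+1)/2\le p\le n$. The boundary is convex and $\W_p=K=-p(n-p)$.

In polar coordinates a closed $p$-form $\xi=dr\wedge a(r)+b(r)$ has the smooth primitive $\theta=\int_0^ra(s)\,ds$. If $|\xi|\le1$, then
\[
|\theta|\le\int_0^r\Big(\frac{\sinh s}{\sinh r}\Big)^{p-1}ds\le\frac1{p-1}.
\]
Thus $h_p(M_R)\ge p-1$ by Lemma \ref{dual}.

Let $\gamma\ne0$ be a coclosed $(p-1)$-form on the unit sphere, and let $\alpha=\chi(r)\gamma$ with $\chi\in C_c^\infty(0,R)$. This form is coclosed and compactly supported, so it is orthogonal to all closed forms on the ball. With $q=n+1-2p$ and a constant $c_\gamma$ depending only on $\gamma$,
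\[
\mu^{(p)}(M_R)\le\frac{\int_0^R\big(\chi'^2+c_\gamma\chi^2\sinh^{-2}r\big)\sinh^qr\,dr}{\int_0^R\chi^2\sinh^qr\,dr}.
\]
Taking $\chi=e^{-qr/2}\zeta(r/R)$ with a fixed $\zeta\in C_c^\infty(\frac12,1)$, we find
\[
\limsup_{R\to\infty}\mu^{(p)}(M_R)\le\Big(p-\frac{n+1}2\Big)^2 .
\]
Consequently, as $R\to\infty$,
\[
p-1\le h_p\le\sqrt{\mu^{(p)}}+\sqrt{\mu^{(p)}-K}\le p-\frac{n+1}2+\sqrt{\frac{(n+1)^2}4-p}+o(1),
\]
and the last expression is less than $p$ for large $R$.

Now let $n\to\infty$ with $p<n$, $p/n\to s\in[\frac12,1]$, and $R$ sufficiently large for each $n$. The ratio of the two sides of \eqref{cheeger} tends to $1$. By the upper bound above and \eqref{neg}, $\mu^{(p)}/|K|$ tends to $(s-\frac12)^2/(s(1-s))$, which takes every value in $[0,\infty]$. If instead $n=2p-1$ is fixed, then $\mu^{(p)}(M_R)\to0$ although $h_p^2\ge(1-1/p)|K|$.
\end{example}

\begin{example}[Thin products]\label{exprod}
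Let $p\ge2$ and $n\ge2p$. Let $M$ be the product of the $p$-dimensional hyperbolic ball $N$ of radius $R$ with the round $(n-p)$-sphere of radius $\varepsilon$. On forms of bidegree $(p-i,i)$, the Weitzenb\"ock term is
\[
\W^N_{p-i}+i(n-p-i)\varepsilon^{-2}.
\]
It vanishes if $i=0$ or $i=p=n-p$, and it is positive in the other cases when $\varepsilon$ is small. So $\W_p\ge0$, and $\partial M$ is convex. Pulling back an eigenform from $N$ and using Example \ref{exhyp} gives $\mu^{(p)}(M)\le(p-1)^2/4+o(1)$ as $R\to\infty$.

Let $\xi$ be smooth and exact on $M$, with $|\xi|\le1$. Each rotation $g$ of the sphere is the time-one flow of a Killing field of length at most $\pi\varepsilon$. By Cartan's formula, $\xi-g^*\xi$ has a primitive bounded by $\pi\varepsilon$. The same then holds for $\xi-\bar\xi$, where $\bar\xi$ is the average over all rotations.

Invariant forms on a sphere have degree zero or top degree, and an exact form has integral zero over a sphere. So $\bar\xi$ is pulled back from $N$, and it has a primitive bounded by $1/(p-1)$. Hence
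\[
\frac1{h_p(M)}\le\frac1{p-1}+\pi\varepsilon .
\]
Letting $R\to\infty$ and $\varepsilon\to0$ shows that the constant $1/4$ in \eqref{quarter} cannot be increased.
\end{example}

\begin{example}[General smooth domains]
Let $D\subset\R^n$ be smooth and bounded, and let $p<n$. Suppose that $D$ satisfies an interior ball condition of radius $r$ and that $k_1+\dots+k_p\ge-b$, with $b\ge0$. Let $\varrho$ be the distance to $\partial D$, and put
\[
\varphi=\exp\Big(\frac b{2r}(r-\varrho)_+^2\Big).
\]
In $\{\varrho<r\}$ the Hessian of $\varrho$ has eigenvalues $0$ and $-k_i/(1-\varrho k_i)$, where $k_i\le1/r$. So $(r-\varrho)\nabla^2\varrho$ is bounded and $-(r-\varrho)\Delta\varrho\le n-1$. It follows that $\varphi\in C^{1,1}$ and $\Delta\varphi/\varphi\le nb/r+b^2$, while $\partial\varphi/\partial\n=b\varphi$ on $\partial D$. Theorem \ref{loc} gives
\[
e^{-br/2}\,h_p(D)\le\sqrt{\mu^{(p)}(D)}+\sqrt{\mu^{(p)}(D)+\frac{nb}r+b^2}.
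\]
\end{example}

\section{Some consequences for one-forms and in dimension three}

\subsection{Chains and loops}
We first show that $h_p$ is detected by ordinary cycles. Let $c=1$ if $p\in\{1,2,n\}$, and $c=\binom n{p-1}^{1/2}$ otherwise. The volume of a Lipschitz singular chain is the sum of the volumes of its simplices, weighted by the absolute values of the coefficients.

\begin{proposition}\label{chains}
For every $h>c\,h_p(M)$ there are a Lipschitz $p$-chain $C$ with integer coefficients and a smooth $(p-1)$-form $\theta$ such that
\[
|d\theta|\le1,\qquad\vol(\partial C)<h\int_{\partial C}\theta .
\]
In particular, $\vol(\partial C)<h\vol(C')$ for every real Lipschitz chain $C'$ with $\partial C'=\partial C$.
\end{proposition}

\begin{proof}
By Lemma \ref{dual} there are a current $S$ of finite mass and a smooth $\theta$ with $|d\theta|\le1$ and $c\,\Ms(\partial S)<h\,\partial S(\theta)$. Embed $M$ isometrically in some $\R^N$. Then $S$ is a normal current there. The mass of $\partial S$ in Federer's sense, which is defined through the comass, is at most $c\,\Ms(\partial S)$. This follows by expanding a tangent $(p-1)$-vector in an orthonormal basis; if $p\in\{1,2,n\}$, every such $(p-1)$-vector is simple.

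By \cite[4.2.24]{F}, $S$ is a flat limit of real polyhedral chains $\Pi_l$, supported in shrinking neighborhoods of $M$, such that the Federer masses of $\Pi_l$ and $\partial\Pi_l$ converge to those of $S$ and $\partial S$. The nearest point projection $\pi$ onto $M$ has Lipschitz constant $1+o(1)$ on these neighborhoods, and $\pi_\#S=S$. After triangulating $\Pi_l$, we obtain Lipschitz chains $C_l=\pi_\#\Pi_l$ with
\[
\limsup_l\vol(\partial C_l)\le c\,\Ms(\partial S),\qquad\int_{\partial C_l}\theta\to\partial S(\theta).
\]
Fix a large $l$, perturb the coefficients of $C_l$ to rational numbers, and clear denominators. The last assertion follows from Stokes' theorem.
\end{proof}

Thus Theorem \ref{main} remains true for the isoperimetric constant defined by chains, with $h_p$ replaced by that constant divided by $c$. There is no loss when $p=2$. We do not know whether the factor $c$ can be removed for $3\le p\le n-1$.

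Now let $M$ be closed, $n\ge3$, and let $\lambda=\mu^{(2)}(M)$ be the first eigenvalue on coexact one-forms. The constant of \cite{BC} is $h^1=\inf\mathrm{length}(\gamma)/A(\gamma)$, taken over smooth closed curves that are trivial in real homology. Here $A(\gamma)$ is the infimum of $\mathrm{area}(\Sigma)/r$ over positive integers $r$ and rectifiable currents $\Sigma$ with $\partial\Sigma=r\gamma$.

\begin{corollary}\label{oneforms}
If $\W_2\ge K$, then $h^1\le h_2\le\sqrt\lambda+\sqrt{\lambda-K}$. If $\Ric\ge K$, then $h_{n-1}\le\sqrt\lambda+\sqrt{\lambda-K}$.
\end{corollary}

\begin{proof}
Let $h>h_2$, and take $C$ and $\theta$ from Proposition \ref{chains}. The cycle $\partial C$ is a finite sum of loops. Run through each of them $N$ times, and join them by fixed arcs traveled in both directions. The result is a null-homologous closed curve $\gamma$ with length $N\vol(\partial C)+O(1)$ and $\int_\gamma\theta=N\int_{\partial C}\theta$. For large $N$, and after smoothing,
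\[
\mathrm{length}(\gamma)<h\int_\gamma\theta\le hA(\gamma).
\]
So $h^1\le h_2$, and the first claim follows from Theorem \ref{main}. The Hodge star maps coexact one-forms onto exact $(n-1)$-forms and conjugates $\Ric$ to $\W_{n-1}$. The second claim is therefore Theorem \ref{main} with $p=n-1$.
\end{proof}

\subsection{Dimension three}
If $n=3$, both $\W_1$ and $\W_2$ have the eigenvalues of the Ricci tensor. By Corollary \ref{oneforms} and Proposition \ref{buser}, every closed oriented three-manifold with $\Ric\ge0$ satisfies
\[
\frac{(h^1)^2}4\le\frac{h_2^2}4\le\lambda\le Ch_2^2,
\]
with an absolute constant $C$. In this class, \eqref{BCineq} thus holds with Cheeger's own constant and without the truncation at $1$.

For $D\subset\R^3$, the number $\mu^{(2)}(D)$ is the first positive eigenvalue of
\[
\operatorname{curl}\operatorname{curl}E=\mu E\ \text{ in }D,\qquad E\times\n=0\ \text{ on }\partial D;
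\]
see \cite{KLZ}. Theorem \ref{main} and Proposition \ref{chains} give the following criterion. Suppose that $D$ is mean convex, and that every bounding Lipschitz one-cycle of length $\ell$ in $\overline D$ spans a real chain in $\overline D$ of area at most $a\ell$. Then $\mu^{(2)}(D)\ge1/(4a^2)$.

\begin{example}[Tube around a knot]
Let $D$ be an embedded tube of radius $a$ around a smooth closed curve $\gamma\subset\R^3$ whose curvature is at most $1/(2a)$. One principal curvature of $\partial D$ equals $1/a$ and the other is at least $-1/a$, so $D$ is mean convex.

In Fermi coordinates built on a parallel normal frame, the metric is $(1-\langle y,\gamma''\rangle)^2ds^2+|dy|^2$. For $0\le t\le1$, the map $\gamma(s)+y\mapsto\gamma(s)+ty$ therefore stretches lengths by at most $2-t$. As $t$ varies, it moves points at speed at most $a$. By the homotopy formula, a closed two-form bounded by $1$ has a primitive bounded by $3a/2$. Hence $h_2(D)\ge2/(3a)$, and
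\[
\mu^{(2)}(D)\ge\frac1{9a^2},
\]
whatever the length and the knot type of $\gamma$.
\end{example}

\section{Appendix}

We record the standard facts used above. For Hodge theory with boundary we refer to \cite[Ch.~7]{Mo} and \cite[Ch.~2]{Sc}, and for \eqref{reilly} also to \cite{RS}.

Green's formula $(d\theta,\beta)=(\theta,\delta\beta)$ holds for $\theta\in H^1$ and $\beta\in H^1_\n$. At a boundary point let $e^1,\dots,e^{n-1}$ be a principal coframe. The operator $\A_p$ multiplies $e^{i_1}\wedge\dots\wedge e^{i_p}$ by $k_{i_1}+\dots+k_{i_p}$, and it is zero in degrees $0$ and $n$. Forms of degree $n$ in $H^1_\n$ vanish on $\partial M$. For $p$-forms $\alpha,\beta\in H^1_\n$, the Reilly formula is
\begin{equation}\label{reilly}
Q(\alpha,\beta)=\int_M\big(\langle\nabla\alpha,\nabla\beta\rangle+\langle\W_p\alpha,\beta\rangle\big)+\int_{\partial M}\langle\A_p\alpha,\beta\rangle .
\end{equation}
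If a smooth $p$-form $u$ satisfies the absolute boundary conditions $\iota_\n u=0$ and $\iota_\n du=0$, then
\begin{equation}\label{normal}
\frac{\partial|u|^2}{\partial\n}=-2\langle\A_pu,u\rangle\quad\text{on }\partial M.
\end{equation}

With these boundary conditions the Hodge Laplacian has compact resolvent and smooth eigenforms, which can be chosen harmonic, exact or coexact. The space $\E=dH^1$ is closed in $L^2$ and is spanned by the exact eigenforms $\omega_i$. If $\lambda_i>0$ are their eigenvalues, we set
\[
G\beta=\sum_i\lambda_i^{-1}(\beta,\omega_i)\,\delta\omega_i .
\]
This is the Green operator followed by $\delta$, and $dG\xi=\xi$ for $\xi\in\E$. By elliptic regularity, $G$ preserves smoothness and is bounded from $L^q$ to $W^{1,q}$ for $2\le q<\infty$. It is therefore compact on $L^2$, and compact from $L^q$ to $C^0$ when $q>n$.

\begin{lemma}\label{smooth}
Let $\varphi$ be continuous and positive, and let $\theta\in W^{1,q}$, $q>n$, satisfy $|d\theta|\le\varphi$ almost everywhere. Then $\theta$ is a uniform limit of smooth forms $\theta_l$ with $|d\theta_l|\le\varphi$.
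\end{lemma}

\begin{proof}
Take a finite partition of unity $\chi_i$ subordinate to coordinate charts. In the $i$-th chart let $J^i_\varepsilon$ mollify the coefficients of a form. In boundary charts use a one-sided kernel, so that only values in $M$ enter. These operators commute with $d$. The smooth forms $\theta^\varepsilon=\sum_iJ^i_\varepsilon(\chi_i\theta)$ converge uniformly to $\theta$, and
\[
d\theta^\varepsilon=\sum_iJ^i_\varepsilon(d\chi_i\wedge\theta)+\sum_iJ^i_\varepsilon(\chi_i\,d\theta).
\]
The first sum converges uniformly to $\sum_id\chi_i\wedge\theta=0$. By the continuity of the metric and of $\chi_i\varphi$, the second has norm at most $\sum_i\chi_i\varphi+o(1)=\varphi+o(1)$, uniformly. It remains to multiply $\theta^\varepsilon$ by a suitable constant $1-o(1)$.
\end{proof}

\begin{lemma}\label{dual}
If $S$ is a $p$-current of finite mass, then
\[
\Fill(\partial S)=\sup\{\partial S(\theta):\ \theta\text{ smooth},\ |d\theta|\le1\}.
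\]
Consequently, if every smooth exact $p$-form bounded by $1$ has a smooth primitive bounded by $a$, then $h_p(M)\ge1/a$.
\end{lemma}

\begin{proof}
The currents with boundary $\partial S$ are exactly the linear extensions of the restriction of $S$ to the smooth exact forms. By the Hahn--Banach theorem, the least norm of such an extension equals the norm of the restriction. This proves the formula. For the second claim, $\partial S(\theta)=S(d\theta)$ depends only on $d\theta$. So we may assume that $|\theta|\le a$ in the supremum, which gives $\Fill(\partial S)\le a\,\Ms(\partial S)$.
\end{proof}

Since $G$ is bounded on $L^\infty$, Lemma \ref{dual} also shows that $h_p(M)$ is always positive.

\end{document}
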